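\documentclass[a4paper,10pt,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\partial}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Scal}{Scal}

\title[Almost Lipschitz Stability with Partial Data]{Almost Lipschitz Stability at High Frequency for a Partial Data Calder\'on Problem for Isotropic and Anisotropic Acoustic Equations}
\author{Claude}
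\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Calder\'on problem for $\nabla\cdot A\nabla+k^2q+V$ in dimension $n\geq3$, with data on a part of the boundary and at a single frequency $k$. If one of two smooth media admits a convex foliation of a region adjacent to the measurement set, we show that a data error $\delta\leq k^{-\epsilon}$ forces the media to agree in that region, up to the natural gauge, with error $O(k^{\epsilon-1}\delta+k^{-N})$ for every $N$. The exponential frequency dependence of the known partial data estimate for the acoustic equation is thus replaced by a constant which decays. The media are assumed to have the same Taylor series on the measurement set. They need not be close, they may have caustics, and they may be trapping outside of the foliated region.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the frequency dependence of stability estimates in the partial data Calder\'on problem for the acoustic equation
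\begin{equation}\label{eq:main}
\nabla\cdot(A\nabla u)+k^2qu+Vu=0\quad\mbox{in }\Omega\subset\R^n .
\end{equation}
For $A=I$ and coefficients which agree near $\p\Omega$, Garc\'ia-Ferrero, R\"uland and Zato\'n \cite{GRZ21} proved that
\begin{equation}\label{eq:GRZ}
\|k^2(q_1-q_2)+V_1-V_2\|_{H^{-1}(\Omega)}\leq C\Big(e^{Ck^{n+3}}\delta+\big(k+|\log\delta|^{\frac1{n+3}}\big)^{-\frac2n}\Big),
\end{equation}
where $\delta$ is the distance between the local Dirichlet-to-Neumann maps. The second term improves with $k$, but one profits from this only if the data are exponentially accurate. In the same work it is shown that convexity lowers the cost of Runge approximation from exponential to polynomial in $k$. This gain does not carry over to \eqref{eq:GRZ}, because the complex geometrical optics solutions which are being approximated are themselves exponentially large.

We show that convexity does remove the exponential from the partial data inverse problem. We prove this for the equation of \cite{GRZ21} (Theorem~\ref{thm:iso}) and for the full anisotropic equation \eqref{eq:main}, where a Riemannian metric has to be recovered up to a diffeomorphism (Theorem~\ref{thm:aniso}).

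\subsection{Setting}\label{sec:setting}
Let $n\geq3$, let $\Omega\subset\R^n$ be a bounded, connected, smooth open set and let $\Gamma\subset\p\Omega$ be open. We fix $\rho\in C^\infty(\R^n)$ and set
\[
G_s:=\{x\in\Ob:\rho(x)\geq s\}.
\]
We suppose that $G_0\cap\p\Omega\subset\Gamma$, and that there is a smooth vector field $\mathcal X$ which satisfies $\mathcal X\rho>0$ on $G_0$ and points strictly out of $\Omega$ on $G_0\cap\p\Omega$. We also fix constants $\kappa>1$, $N_0$ and $(B_m)_{m\in\N}$. Together, these objects are the \emph{a priori data}.

We compare two media $(A_j,q_j,V_j)$, $j=1,2$. Their rays are the geodesics of the travel time metrics $\mathsf g_j:=q_jA_j^{-1}$. We assume the following.
\begin{enumerate}[leftmargin=1cm]
\item[(i)] The coefficients are real, $A_j$ is symmetric, $\kappa^{-1}\leq A_j,q_j\leq\kappa$, and $\|(A_j,q_j,V_j)\|_{C^m(\Ob)}\leq B_m$ for all $m$.
\item[(ii)] With respect to $\mathsf g_1$, the Hessian of $\rho$ is at least $\kappa^{-1}$ on $\ker d\rho$ in $G_0$, and the second fundamental form of $\p\Omega$ is at least $\kappa^{-1}$ on $G_0\cap\p\Omega$.
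\item[(iii)] The two media have the same Taylor series at each point of $\Gamma$.
\end{enumerate}
Condition (ii) is the foliation condition of \cite{UV16,SUV16}. It concerns only the first medium and only the region $G_0$, and it allows conjugate points. Condition (iii) replaces the assumption of \cite{KU19,GRZ21} that the media agree in a neighbourhood of the whole boundary.

Let $\Sigma_j$ be the Dirichlet spectrum of $-q_j^{-1}(\nabla\cdot A_j\nabla+V_j)$. As in \cite{GRZ21}, where $N_0=n-2$, we keep a polynomial distance from it:
\begin{enumerate}[leftmargin=1cm]
\item[(a1)] $\dist(k^2,\Sigma_1\cup\Sigma_2)\geq\kappa^{-1}k^{-N_0}$.
\end{enumerate}
Let $\Lambda_j^\Gamma(k)$ map Dirichlet data supported in $\Gamma$ to $A_j\nabla u\cdot\nu|_\Gamma$, and put
\[
\delta:=\|\Lambda_1^\Gamma(k)-\Lambda_2^\Gamma(k)\|_{\tilde H^{1/2}(\Gamma)\to H^{-1/2}(\Gamma)} .
\]

\subsection{Stability improvement for the acoustic Helmholtz equation}
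Our first result is the counterpart of \eqref{eq:GRZ} in convex geometries.

\begin{thm}\label{thm:iso}
Let $A_1=A_2=I$ and assume \textnormal{(i)--(iii)}. Let $b>0$, $\epsilon\in(0,1)$ and $m,N\in\N$. There is a constant $C$, depending only on these parameters and the a priori data, such that for all $k\geq1$ satisfying \textnormal{(a1)}
\begin{equation}\label{eq:iso1}
\|q_1-q_2+k^{-2}(V_1-V_2)\|_{C^m(G_b)}\leq C\big(k^{\epsilon}\delta+k^{-N}\big).
\end{equation}
If in addition $\delta\leq k^{-\epsilon}$, then
\begin{equation}\label{eq:iso2}
\|q_1-q_2+k^{-2}(V_1-V_2)\|_{C^m(G_b)}\leq C\big(k^{\epsilon-1}\delta+k^{-N}\big).
\end{equation}
\end{thm}

Let us illustrate the geometric condition. Suppose that $\Omega$ is convex and meets the ball $B_R(a)$. We can take $\rho=|x-a|-R$ and $\mathcal X=x-a'$ with $a'\in\Omega\cap B_R(a)$. The level sets of $\rho$ are strictly convex precisely when $2q_1+(x-a)\cdot\nabla q_1>0$. This is implied by the radial monotonicity assumed in \cite[Theorem 3]{GRZ21}. If $q_1$ is constant and $\p\Omega$ has positive curvature, we may send $a$ to infinity. Measurements on the cap $\p\Omega\cap\{x_n>0\}$ then control every compact subset of $\Ob\cap\{x_n>0\}$, whatever the rays of the second medium may be. For general $q_1$, the theorem applies near any point of $\Gamma$ at which $\p\Omega$ is strictly convex for $\mathsf g_1$, however small $\Gamma$ is.

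\begin{rmk}
If the data are $\delta$-close at two frequencies $k$ and $k'\in[2k,3k]$ satisfying \textnormal{(a1)}, with $\delta\leq(3k)^{-\epsilon}$, then \eqref{eq:iso2} separates the coefficients. It bounds $q_1-q_2$ by $C(k^{\epsilon-1}\delta+k^{-N})$ and $V_1-V_2$ by $C(k^{\epsilon+1}\delta+k^{-N})$.
\end{rmk}

\subsection{Stability improvement for anisotropic media}
At a single frequency the data of \eqref{eq:main} do not see changes of variables in the interior, nor multiplication of the unknown by a positive function which is trivial at the boundary. The second ambiguity is removed by passing to the \emph{optical metric}
\begin{equation}\label{eq:optical}
g:=Qh,\qquad h:=(\det A)^{\frac1{n-2}}A^{-1},\qquad Q:=\frac{q+k^{-2}V}{\sqrt{\det h}}+\frac{n-2}{4(n-1)}\frac{\Scal_h}{k^2},
\end{equation}
see \eqref{eq:conj} below. We have $g=qA^{-1}+O(k^{-2})$, and $g=(q+k^{-2}V)\,dx^2$ if $A=I$.

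\begin{thm}\label{thm:aniso}
Assume \textnormal{(i)--(iii)}, and that the second fundamental form of $\p\Omega$ with respect to $\mathsf g_2$ is at least $\kappa^{-1}$. Let $b>0$, $\epsilon\in(0,1)$ and $m,N\in\N$. There are constants $C$ and $k_0$, depending only on these parameters and the a priori data, with the following property. If $k\geq k_0$ satisfies \textnormal{(a1)} and $\delta\leq k^{-\epsilon}$, then there is a smooth embedding $\Phi:G_b\to\Ob$, equal to the identity on $G_b\cap\p\Omega$, such that $\|\Phi\|_{C^{m+1}}\leq C$ and
\begin{equation}\label{eq:aniso}
\|\Phi^*g_2-g_1\|_{C^m(G_b)}\leq C\big(k^{\epsilon-1}\delta+k^{-N}\big).
\end{equation}
\end{thm}

With full data, the whole domain is recovered.

\begin{cor}\label{cor:global}
Let $\Gamma=\p\Omega$ and assume \textnormal{(i)} and \textnormal{(iii)}. Suppose that, with respect to $\mathsf g_1$, the second fundamental form of $\p\Omega$ and the Hessian of a fixed function $\rho_0\in C^\infty(\Ob)$ are at least $\kappa^{-1}$. Then the conclusions of Theorems~\ref{thm:iso} and~\ref{thm:aniso} hold with $\Ob$ in place of $G_b$, and $\Phi$ is a diffeomorphism of $\Ob$.
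\end{cor}

A strictly convex function exists, for instance, if the boundary is strictly convex and the manifold has non-negative sectional curvature, or is simply connected without focal points \cite{PSUZ19}.

We point out what is not proved here. The estimate \eqref{eq:GRZ} requires less regularity and no convexity, so our results do not contain it. At a fixed frequency our bounds do not tend to zero with $\delta$. Their content is that data of polynomial accuracy suffice for a resolution of any polynomial order.

\subsection{Connection with the literature}
The improvement of stability with the frequency was discovered for the continuation problem in \cite{HI04}. For a potential $V$ in a known homogeneous background it was proved in \cite{I11} with full data, and in \cite{KU19} with partial data and exponential constants. Potentials in known non-Euclidean backgrounds are treated in \cite{UW21,MSS22}. The coefficients $q$ and $A$ are harder, since the rays depend on them. For $q$, Nagayasu, Uhlmann and Wang \cite{NUW13} obtained a full data estimate with constant $e^{Ck^2}$, and they expected that geometric assumptions would remove the exponential.

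Three recent works are closest to ours, and all of them use full data. Qiu, Xu, Zhao and Zhao \cite{QXZZ26} treat simple isotropic media in the plane. They also show that conjugate points can destroy algebraic stability at high frequency when $n=2$. Wang and Liao \cite{WL26} consider two isotropic media in $\R^3$ which are homogeneous near the measurement sphere and which both satisfy $2q+x\cdot\nabla q>0$ everywhere. They prove an almost Lipschitz estimate with remainder $k^{-N}$ for point source data. For two non-trapping anisotropic metrics which agree near the boundary, Ceki\'c, Krupchyk, Sahoo and Uhlmann \cite{CKSU26} show that closeness of the Dirichlet-to-Neumann maps forces the lens data to agree up to $O(k^{-1/2})$.

Our results go beyond these in three respects. The data are local. The geometric hypothesis is imposed on one medium and in one region only. In the anisotropic case the metric itself is estimated, almost linearly in $\delta$ and up to an arbitrary power of $k^{-1}$. Uniqueness in the local Calder\'on problem is by now known without convexity \cite{OAI26,FK26}. Those results do not address the frequency dependence, and we do not use them.

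On the geometric side we build on the work of Uhlmann and Vasy \cite{UV16} and of Stefanov, Uhlmann and Vasy \cite{SUV16,SUV18,SUV21} on local ray transforms and local boundary rigidity. We need a quantitative form of the local rigidity theorem of \cite{SUV21}, and we include a proof of it. The exponentially weighted operators in that proof come from \cite{UV16,SUV18}, and the semiclassical scaling comes from \cite{Va20}. Quadratic remainders are absorbed by interpolation as in \cite{SU09}, except that we do this separately on each superlevel set of the weight. Fixing the branch of a phase by continuation from rays which miss the unknown region is also used in \cite{WL26}.

\subsection{Outline of the remaining article}
We propagate the smallness of $\Phi^*g_2-g_1$ through the level sets of $\rho$. Section~\ref{sec:Carleman} contains a Carleman estimate for the ray transform. In Section~\ref{sec:UCP} we deduce that smallness crosses a convex hypersurface if the lengths of short, almost tangent geodesics are nearly the same. In Section~\ref{sec:times} we extract these interior lengths from the data. Section~\ref{sec:proofs} combines the two steps.

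\subsection{Notation and preliminaries}

\subsubsection{Reduction to the optical metric}
For a metric $g$ with determinant $|g|$ let
\[
P_g:=|g|^{\frac14}\Big(\Delta_g-\tfrac{n-2}{4(n-1)}\Scal_g+k^2\Big)|g|^{-\frac14}=\p_ig^{ij}\p_j+k^2+W_g ,
\]
where $W_g$ is a real, smooth function of the $2$-jet of $g$. Acting on half-densities, $P_g$ commutes with pull-back by diffeomorphisms. Since $\nabla\cdot A\nabla=|h|^{1/2}\Delta_h$, the covariance of the conformal Laplacian gives, for $g$ as in \eqref{eq:optical},
\begin{equation}\label{eq:conj}
\nabla\cdot A\nabla+k^2q+V=\mathsf m\,P_g\,\mathsf m,\qquad \mathsf m:=Q^{\frac12}|h|^{\frac14},\qquad \mathsf m^2g^{-1}=A .
\end{equation}

\subsubsection{Notation}
A function, map or tensor field is called \emph{bounded} if each of its $C^m$ norms is bounded independently of $k$ and of the media. Metrics are always bounded and uniformly positive. For a number $\eta>0$ and a set $E$ we write
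\[
F\preceq\eta\ \mbox{ on }E
\]
if $\sup_E|\p^\alpha F|\leq C_{\alpha,\theta}\,\eta^\theta$ for every multi-index $\alpha$ and every $\theta\in(0,1)$, again with constants independent of $k$ and of the media. The same notation is used for numbers $F$. For bounded $F$ such a statement is trivial when $\eta$ is bounded from below. In proving it we may therefore take $\eta$ as small as we wish.

If $F$ is bounded and $E$ is a half-space or a ball of fixed radius, interpolation gives
\begin{equation}\label{eq:interp}
\sup_E|\p^\alpha F|\leq C_{\alpha,\theta}\big(\sup_E|F|\big)^\theta\qquad\mbox{for all }\theta\in(0,1).
\end{equation}

\subsubsection{Linearization of the distance}
It is important for us that the remainder in the following lemma involves the metrics only along the geodesic.

\begin{lem}\label{lem:lin}
Let $g$ and $g'=g+f$ be metrics, and let $\gamma:[0,l]\to\R^n$ be a unit speed $g$-geodesic, where $l$ is fixed and sufficiently small. Then
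\[
\Big|d_{g'}(\gamma(0),\gamma(l))-l-\frac12\int_0^lf(\dot\gamma,\dot\gamma)\,dt\Big|\leq C\sup_\gamma\big(|f|+|\nabla f|\big)^2 .
\]
\end{lem}

\begin{proof}
Let $e:=\sup_\gamma(|f|+|\nabla f|)$ and let $\gamma':[0,l]\to\R^n$ be the short $g'$-geodesic with the same endpoints. Then $u=\gamma-\gamma'$ vanishes at $0$ and $l$ and satisfies $|\ddot u|\leq C(|u|+|\dot u|+e)$. As $l$ is small, $\|u\|_{C^1}\leq Ce$. The $g'$-energy is stationary at $\gamma'$, so the energies of the two curves differ by $O(e^2)$. These energies are $l+\int f(\dot\gamma,\dot\gamma)$ and $d_{g'}^2/l$.
\end{proof}

\section{A Carleman Estimate for the Ray Transform}\label{sec:Carleman}

In this section $x=(y,z)\in\R^{n-1}\times\R$, and the indices $a,a'$ run from $1$ to $n-1$. Let $\Theta^l_{ij}$ be the Christoffel symbols of a bounded symmetric connection on $\R^n$ such that
\begin{equation}\label{eq:connection}
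\Theta^l_{nn}=0,\qquad K_x(\omega):=-\Theta^n_{aa'}(x)\,\omega^a\omega^{a'}\geq c|\omega|^2 .
\end{equation}
Let $\tau$ be large and $\hbar:=\tau^{-1/2}$. For $(\omega,P)\in\mathbb S^{n-2}\times\R$ let $\gamma=\gamma_{x,\omega,P}$ be the geodesic with $\gamma(0)=x$ and $\dot\gamma(0)=(\omega,\hbar P)$. We fix a small $t_0>0$. For $P$ in a bounded set and $\tau$ large, \eqref{eq:connection} gives
\begin{equation}\label{eq:convex}
z(\gamma(t))\geq z+ct^2-C\hbar|t|\geq z-C_0\tau^{-1},\qquad|t|\leq t_0 .
\end{equation}
Let $\chi_0\in C_c^\infty(-t_0,t_0)$ be equal to one on $[-t_0/2,t_0/2]$. For $\beta\in C_c^\infty(\mathbb S^{n-2}\times\R)$ and a symmetric $2$-tensor field $f$ we set
\[
I_\beta f(x):=\int\beta(\omega,P)\,\chi_0(t)\,f(\dot\gamma(t),\dot\gamma(t))\,dt\,d\omega\,dP .
\]

\begin{prop}\label{prop:Carl}
There is $m_0=m_0(n)$ with the following property. Let $\phi=\phi(z)$ be such that $\phi'$ is bounded together with all its derivatives and $\inf\phi'>0$. Then there are finitely many $\beta_\nu$ and a constant $C$ such that
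\begin{equation}\label{eq:Carl}
\|e^{\tau\phi}f\|_{L^\infty}\leq C\tau^{m_0}\sum_\nu\sum_{|\alpha|\leq m_0}\|e^{\tau\phi}\p^\alpha I_{\beta_\nu}f\|_{L^\infty}
\end{equation}
for all $\tau\geq C$ and all smooth $f$ supported in the unit ball with $f_{in}=0$, $i=1,\dots,n$.
\end{prop}

\begin{proof}
We rescale, show that the transform is elliptic modulo potential fields, and then use the condition $f_{in}=0$ to control the potential part.

\emph{Step 1: Rescaling.} Let $S:=\operatorname{diag}(\hbar,\dots,\hbar,\hbar^2)$. We use operators $p(x,SD)$ with $|\p_x^\alpha\p_\xi^{\alpha'}p|\leq C\langle\xi\rangle^{m-|\alpha'|}$. In the variables $(y,z/\hbar)$ these are standard semiclassical pseudodifferential operators of order $m$ with parameter $\hbar$, see \cite{Zw12}. We put $\Lambda:=\langle SD\rangle$ and $\|F\|_s:=\|\Lambda^sF\|_{L^2}$. An operator is \emph{negligible} if it is $O(\hbar^\infty)$ between any two of these norms.

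Write $\gamma(\hbar T)=x+SX(T)$ with $X=(Y,Z)$. Then $X(0)=0$, $X'(0)=(\omega,P)$ and $X''=-S^{-1}\Theta(SX',SX')$. This equation is smooth down to $\hbar=0$, where
\begin{equation}\label{eq:model}
Y=T\omega,\qquad Z=TP+\tfrac12K_x(\omega)T^2 .
\end{equation}
Set $F:=\hbar^{-2}e^{\tau\phi}f(S\cdot,S\cdot)$. Then $\hbar^{-1}e^{\tau\phi}I_\beta f=N_\beta F$, where
\[
N_\beta F(x):=\int\beta\,\chi_0(\hbar T)\,e^{-\tau(\phi(z+Z/\tau)-\phi(z))}\,F_{x+SX}(X',X')\,dT\,d\omega\,dP .
\]
For a one-form $\V$ we define the rescaled symmetric differential $\mathsf d\V$ by requiring that
\[
\mathsf d\V(X',X')=e^{\tau\phi}\frac{d}{dT}\big(e^{-\tau\phi}\,\V(X')\big)
\]
along geodesics. This is a differential operator of order one. At $\hbar=0$ its symbol is
\begin{equation}\label{eq:dsymb}
\mathsf d_0\V(v,v)=(\zeta\cdot v)\,\V(v)+\V_n\,K_x(v_1,\dots,v_{n-1}),\qquad\zeta:=i\xi-\phi'(z)e_n .
\end{equation}

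\emph{Step 2: The operator $N_\beta$ has order $-1$.} Put $W:=T(\omega,P)=(W',W_n)$. For each sign of $T$ we have $(\omega,P)=\pm W/|W'|$ and $dT\,d\omega\,dP=|W'|^{1-n}dW$. On the support of $\beta$ we have $|W|\leq C|W'|$. Moreover $X=S^{-1}(\exp_x(SW)-x)$ with $|SW|\leq2t_0$. Both $w\mapsto\exp_xw-x$ and its inverse have the form $w+R(x,w)(w,w)$ with $R$ smooth. Since $\hbar^2S^{-1}$ and $\hbar^{-1}S$ are polynomials in $\hbar$, the maps $W\mapsto X$ and $X\mapsto W$ are smooth down to $\hbar=0$. They are tangent to the identity at the origin, and all their derivatives are polynomially bounded.

By \eqref{eq:convex} we have $Z\geq cT^2-C|T|$, while $|X|\leq C(|T|+T^2)$. Hence the exponential factor is $O(e^{-c|X|})$. It follows that $N_\beta F(x)=\int\mathcal K(x,X,\hbar)F(x+SX)\,dX$ with
\[
|\p_X^\alpha\p_{x,\hbar}^{\alpha'}\mathcal K|\leq C|X|^{1-n-|\alpha|}\langle X\rangle^{-L}\qquad\mbox{for all }\alpha,\alpha',L .
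\]
Thus $N_\beta$ has order $-1$ \cite[Chapter VI]{St93}, and its symbol differs by $O(\hbar)$ from
\[
n_\beta F=\int\beta\,e^{\zeta\cdot X}F(X',X')\,dT\,d\omega\,dP,\qquad X\mbox{ as in \eqref{eq:model}}.
\]
Near $X=0$ the kernel equals its homogeneous part up to a term which is one order better. Therefore, as $|\xi|\to\infty$,
\begin{equation}\label{eq:infty}
|\xi|\,n_\beta F=2\pi\int\beta\;\delta_0\Big(\frac{\xi}{|\xi|}\cdot v\Big)F(v,v)\,d\omega\,dP+o(1)|F|,\qquad v=(\omega,P).
\end{equation}
Finally, $N_\beta\mathsf d$ is negligible. Indeed, after an integration by parts in $T$ its kernel is supported where $|T|\geq t_0/(2\hbar)$. There it is smooth and exponentially small.

\emph{Step 3: Ellipticity.} We claim that $F$ lies in the range of $\mathsf d_0$ if $n_\beta F=0$ for all $\beta$. Since $\zeta_n\neq0$, \eqref{eq:dsymb} allows us to write $F=\mathsf d_0\V+F'$ with $F'_{in}=0$. As $n_\beta\mathsf d_0=0$, we obtain $F'(\omega,\omega)\int e^{\zeta\cdot X}dT=0$ for all $(\omega,P)$. The integral is a convergent complex Gaussian integral, so it does not vanish. Hence $F'=0$.

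The same holds at $|\xi|=\infty$. If the leading term of \eqref{eq:infty} vanishes for all $\beta$, then $F(v,v)=0$ for all $v\perp\xi$ which are not parallel to $e_n$. Because $n\geq3$, these vectors are dense in $\xi^\perp$. Thus $F(v,v)=(\xi\cdot v)\V(v)$ for some $\V$.

The symbols $\langle\xi\rangle n_\beta$ and $\langle\xi\rangle^{-1}\mathsf d_0$ are continuous functions of $(K_x,\phi')$, which varies in a compact set, and of $\xi$ in the radial compactification of $\R^n$. By what we have shown, a unit tensor $F$ with $\langle\xi\rangle^{-1}\mathsf d_0^*F=0$ satisfies $\langle\xi\rangle n_\beta F\neq0$ for some $\beta$. By compactness finitely many $\beta_\nu$ suffice. Writing $N:=(N_{\beta_\nu})_\nu$, we conclude that for small $\hbar$
\[
\mathcal L:=\mathcal A+\mathcal D,\qquad\mathcal A:=N^*\Lambda^2N,\qquad\mathcal D:=\mathsf d\Lambda^{-2}\mathsf d^*,
\]
is elliptic of order zero. Let $\mathcal L'$ be a two-sided parametrix. Both $\mathcal{AD}$ and $\mathcal{DA}$ are negligible, so $\mathcal D$ commutes with $\mathcal L$, and hence with $\mathcal L'$, modulo negligible operators. Thus $F=\mathcal L'\mathcal AF+\mathcal D\mathcal L'F$ up to a negligible term. With $\V:=\Lambda^{-2}\mathsf d^*\mathcal L'F$ and $E:=F-\mathsf d\V$ this gives, for every $s$,
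\begin{equation}\label{eq:hodge}
\|E\|_s\leq C\|NF\|_{s+1}+C\hbar\|F\|_0 .
\end{equation}

\emph{Step 4: The gauge condition.} Since $F_{in}=0$ and $\Theta^l_{nn}=0$,
\[
(\phi'-\hbar^2\p_z)\V_n=E_{nn},\qquad(\phi'-\hbar^2\p_z)\V_a=2E_{an}+\hbar\p_a\V_n+O(\hbar)\V .
\]
The real part of $\phi'-\hbar^2\p_z$ is positive, so for small $\hbar$ this operator is bounded from below in each norm $\|\cdot\|_s$. We obtain in turn $\|\V_n\|_s\leq C\|E\|_s$, $\|\V\|_{s-1}\leq C\|E\|_s$ and $\|F\|_{s-2}\leq C\|E\|_s$. For $s=n+2$ the last term of \eqref{eq:hodge} can be absorbed, which leaves $\|F\|_n\leq C\|NF\|_{n+3}$. We apply Sobolev's inequality, use that $NF$ is supported in a fixed ball, and undo the scaling. This costs a fixed power of $\tau$ and yields \eqref{eq:Carl}.
\end{proof}

\section{Quantitative Unique Continuation for Metrics}\label{sec:UCP}

The estimate \eqref{eq:Carl} loses derivatives and powers of $\tau$. It nevertheless suffices for the nonlinear problem, because the error in Lemma~\ref{lem:lin} is quadratic and local.

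\begin{prop}\label{prop:UCP}
Let $g$ and $g'$ be metrics on a ball $B$ about the origin in $\R^{n-1}_y\times\R_t$, both of the form $dt^2+(\cdots)_{aa'}dy^ady^{a'}$. Assume that the $g$-Hessian of $t$ at the origin is uniformly positive on $\ker dt$. Let $r>0$ be sufficiently small and let $r'>0$. Suppose that $f:=g'-g\preceq\eta$ on $B\cap\{t\geq0\}$, and that
\begin{equation}\label{eq:disthyp}
d_{g'}(\gamma(-r),\gamma(r))-2r\preceq\eta
\end{equation}
uniformly for all unit speed $g$-geodesics with $|\gamma(0)|+|dt(\dot\gamma(0))|\leq r'$. Then $f\preceq\eta$ on a ball $B_{r_*}(0)$. The radius $r_*$ depends on $r$, $r'$ and the bounds on the metrics, but not on the constants implicit in the hypotheses involving $\preceq$.
\end{prop}

\begin{proof}
\emph{Step 1: Preparation.} We shrink $B$ and subtract from $f$ a Seeley extension \cite{Se64} of its restriction to $\{t\geq0\}$. This changes $g'$ by $\preceq\eta$ and preserves the hypotheses. We may thus assume that $f=0$ for $t\geq0$.

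We pass to the coordinates $(y,z)$ with $z:=t-c_1|y|^2$ and $c_1>0$ small. Then $f_{in}=0$, and the connection of $g$ satisfies \eqref{eq:connection} near the origin. Interpolating with its value at the origin, we extend it to $\R^n$ so that \eqref{eq:connection} holds everywhere.

Let $d>0$ be small. On $\{z\geq-d\}$ the field $f$ is supported in $\{z\leq0,\ |y|\leq C\sqrt d\}$, and we extend it by zero to this half-space. For $\sigma\geq-d$ put
\[
M(\sigma):=\sup_{z\geq\sigma}|f| .
\]
Since $f$ is bounded and vanishes for $t\geq0$, we have
\begin{equation}\label{eq:flat}
M(-d)\leq C_Ld^L\qquad\mbox{for all }L .
\end{equation}

\emph{Step 2: A nonlinear weighted estimate.} Let $\phi$ be as in Proposition~\ref{prop:Carl} with $\phi(0)=0$, let $\sigma_0\in[-d,0)$ and let $\tau$ be large. We claim that there is $C_*$, independent of $d$, $\sigma_0$ and the constants in \eqref{eq:disthyp}, such that
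\begin{equation}\label{eq:small}
C_*\tau^{m_0}M(\sigma_0)^{\frac12}\leq1
\end{equation}
implies
\begin{equation}\label{eq:step}
e^{\tau\phi(\sigma)}M(\sigma)\leq C_*\tau^{m_0}\big(C_\theta\eta^\theta+e^{\tau\phi(\sigma_0)}\big)\qquad\mbox{for all }\sigma\geq\sigma_0,\ \theta\in(0,1).
\end{equation}

Let $\chi\in C^\infty(\R)$ vanish on $(-\infty,0]$ and equal one on $[1,\infty)$. We apply \eqref{eq:Carl} to $\chi(\tau(z-\sigma_0))f$ and denote by $u$ any of its transforms $I_{\beta_\nu}$. By \eqref{eq:convex}, $u=0$ for $z>C_0/\tau$. Put $\sigma_0':=\sigma_0+(C_0+1)/\tau$. On $\{z\leq\sigma_0'\}$ we use the trivial bound $e^{\tau\phi}|\p^\alpha u|\leq C\tau^{|\alpha|}e^{\tau\phi(\sigma_0)}$.

On $\{z\geq\sigma_0'\}$ the geodesics in the definition of $u$ do not see the cut-off, so there $u$ is bounded uniformly in $\tau$. By \eqref{eq:convex}, such a geodesic can meet $\supp f$ only at times of size $O(\sqrt d+\hbar)$. If it does, it starts within this distance of the origin. For small $d$ and $\hbar$, \eqref{eq:disthyp} therefore applies to it after normalizing its speed. Lemma~\ref{lem:lin} and \eqref{eq:interp} give
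\[
\sup_{z\geq\sigma}|u|\leq C_\theta\eta^\theta+CM(\sigma-C_0/\tau)^{\frac74},\qquad\sigma\geq\sigma_0' .
\]
Applying \eqref{eq:interp} to $u$ on $\{z\geq\sigma\}$, we obtain the same bound for $\p^\alpha u$, with the exponent $\frac32$ in place of $\frac74$.

Now let $\mathcal N:=\sup_{z\geq\sigma_0}e^{\tau\phi}|f|=\sup_{\sigma\geq\sigma_0}e^{\tau\phi(\sigma)}M(\sigma)$. The weight changes by a bounded factor over distances $O(1/\tau)$. Hence, after doubling $m_0$, \eqref{eq:Carl} yields
\[
\mathcal N\leq C\tau^{m_0}\big(C_\theta\eta^\theta+e^{\tau\phi(\sigma_0)}+M(\sigma_0)^{\frac12}\mathcal N\big).
\]
Under the condition \eqref{eq:small} with $C_*=2C$ the last term is absorbed, which proves the claim.

\emph{Step 3: Iteration.} Take $\phi(z)=z$ and
\[
\tau_j:=2^jd^{-3},\qquad\sigma_0:=-d,\qquad\sigma_{j+1}:=\sigma_j+\tau_j^{-\frac12}.
\]
For small $d$ we have $\sigma_j\leq-d/2$ for all $j$, and by \eqref{eq:flat} the pair $(\tau_0,\sigma_0)$ satisfies \eqref{eq:small}. Let $\ell:=\log(1/\eta)$. We may assume that $C_\theta\eta^\theta\leq\eta^{1/2}$ for $\theta=\frac34$. If $(\tau_j,\sigma_j)$ satisfies \eqref{eq:small} and $\tau_j\leq\ell/4$, then \eqref{eq:step} gives
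\[
M(\sigma_{j+1})\leq C_*\tau_j^{m_0}\big(e^{\tau_j}\eta^{\frac12}+e^{-\sqrt{\tau_j}}\big)\leq2C_*\tau_j^{m_0}e^{-\sqrt{\tau_j}} .
\]
If $d$ is small, this implies \eqref{eq:small} for $(\tau_{j+1},\sigma_{j+1})$. We now fix $d$. For small $\eta$ we can iterate until $\tau_j\in(\ell/8,\ell/4]$, and we find
\begin{equation}\label{eq:weak}
M(-d/2)\leq Ce^{-\sqrt\ell/4}.
\end{equation}

\emph{Step 4: Conclusion.} Given $\theta\in(0,1)$, we choose $\phi$ with $\phi(0)=0$, $\phi(-d/4)=\theta-1$ and $\phi(-d/2)=-1$. By \eqref{eq:weak}, the condition \eqref{eq:small} holds with $\tau=\ell$ and $\sigma_0=-d/2$ once $\eta$ is small. Then \eqref{eq:step} gives $M(-d/4)\leq C_\theta\ell^{m_0}\eta^{2\theta-1}$. As $d$ does not depend on $\theta$, \eqref{eq:interp} shows that $f\preceq\eta$ on $\{z\geq-d/4\}$.
\end{proof}

\section{From Boundary Measurements to Interior Travel Times}\label{sec:times}

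From now on the hypotheses of Theorem~\ref{thm:iso} or of Theorem~\ref{thm:aniso} are in force, $\delta\leq k^{-\epsilon}$, and $k$ is large. We write $g:=g_1$. By (iii), we can extend $g$ and $g_2$ to metrics on $\R^n$ which agree on $U\setminus\Omega$, where $U$ is a fixed neighbourhood of $G_0$. If $A_j=I$, we extend them in the form $Q_j\,dx^2$. We replace $\rho$ by $e^{\lambda\rho}-1$ with $\lambda$ large, which only relabels the sets $G_s$, and we shrink $U$. Then the full $g$-Hessian of $\rho$ is uniformly positive on $U$.

\subsection{The change of variables}
For $x\in G_0$ let $\sigma_x$ be the $g$-geodesic with $\sigma_x(0)=x$ and $\dot\sigma_x(0)=\mathcal X(x)$. The function $\rho\circ\sigma_x$ is increasing and uniformly convex. Hence $\sigma_x$ stays in $G_0$ until it reaches $\Gamma$ at a bounded time $T(x)$. It does so uniformly transversally, because the boundary is strictly convex there and $\mathcal X$ points outwards. Thus $T$ is a bounded smooth function. We retrace this path in the second medium and define
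\begin{equation}\label{eq:Phi}
\Phi(x):=\exp^{g_2}_{\sigma_x(T(x))}\big(-T(x)\,\dot\sigma_x(T(x))\big),\qquad f:=\Phi^*g_2-g .
\end{equation}
By (iii), both $\Phi-\id$ and $f$ vanish to infinite order on $G_0\cap\p\Omega$. We extend them by zero outside of $\Omega$. They are then bounded on $\{\rho>0\}$. At this point $\Phi$ need not be a local diffeomorphism. The map $\Phi$ stays fixed throughout the proof, so that the layers below have uniform thickness.

For $j\geq0$ let
\[
\eta_j:=k^{-1}\delta+k^{-2j}.
\]
In the remainder of this section we fix $j\geq1$ and $s\geq b$, and we write $\eta:=\eta_j$ and $\mu:=\eta_{j-1}$. Then
\begin{equation}\label{eq:eta}
k^{-2j}\leq\eta\leq2k^{-1-\epsilon},\qquad\delta\leq k\eta,\qquad\mu\leq k^2\eta .
\end{equation}
We work under the induction hypothesis
\begin{equation}\label{eq:H}
f\preceq\mu\ \mbox{ on }G_{b/2},\qquad f\preceq\eta\ \mbox{ on }G_s .
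\end{equation}

\begin{lem}\label{lem:embed}
Assume \eqref{eq:H}.
\begin{enumerate}[leftmargin=1cm]
\item[(a)] If $A_1=A_2=I$, then $\Phi-\id\preceq\eta$ and $Q_1-Q_2\preceq\eta$ on $G_s$.
\item[(b)] There is $c_0\in(0,b/4)$, depending only on $b$ and the a priori data, such that for large $k$ the field $f$ is small in $C^1(G_{s-2c_0})$, and $\Phi$ is an injective immersion of $G_{s-2c_0}$ which maps $G_{s-2c_0}\cap\Omega$ into $\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $e^{2\varpi}:=Q_1/(Q_2\circ\Phi)$. Then $\Phi^*dx^2-e^{2\varpi}dx^2\preceq\eta$ on $G_s$. The first metric is flat and $n\geq3$, so comparing Schouten tensors gives
\[
\nabla^2\varpi-d\varpi\otimes d\varpi+\tfrac12|d\varpi|^2dx^2\preceq\eta\quad\mbox{on }G_s .
\]
Every point of $G_s$ is joined to $\Gamma$ inside $G_s$ by an integral curve of $\mathcal X$ of bounded length, and $\varpi$ vanishes to infinite order at its end. Gronwall's inequality, followed by differentiation of the last display, shows that $\varpi\preceq\eta$. Hence the Christoffel symbols $\Theta$ of $\Phi^*dx^2$ are $\preceq\eta$. Integrating $\p_i\p_l\Phi=\Theta^m_{il}\p_m\Phi$ along the same curves gives $\Phi-\id\preceq\eta$. Together with $\varpi\preceq\eta$ this yields $Q_1-Q_2\preceq\eta$.

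(b) Write $G:=G_{s-2c_0}$. Each point of $G$ is within distance $Cc_0$ of $\{\rho\geq s\}$, so $\|f\|_{C^1(G)}\leq Cc_0+o(1)$ as $k\to\infty$. For small $c_0$, $\Phi^*g_2$ is thus a metric on $G$ for which $\rho$ is strictly convex. The map $\Phi$ takes its geodesics to $g_2$-geodesics.

The set of $x\in G\cap\Omega$ with $\Phi(x)\notin\Omega$ is compact, since $|\Phi(x)-x|\leq C\dist(x,\p\Omega)^2$ near $\p\Omega$. Suppose that it is non-empty, and let $x$ maximize $\rho$ on it. The $\Phi^*g_2$-geodesic through $x$ in a direction of $\ker d\rho$ satisfies $\rho>\rho(x)$ at small non-zero times. Its image therefore lies in $\Omega$ at these times and touches $\p\Omega$ at $\Phi(x)$. This is impossible if $\p\Omega$ is strictly convex for $g_2$ at $\Phi(x)$. In Theorem~\ref{thm:aniso} this convexity is assumed. In Theorem~\ref{thm:iso}, part (a) gives $|\Phi(x)-x|\leq Cc_0+o(1)$. Then $\Phi(x)\in G_0$, and the convexity follows from (ii) and (iii).

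Finally, let $\Phi(x)=\Phi(x')$ with $x,x'\in G$. Choose a non-zero vector at this point whose preimages at $x$ and $x'$ both lie in $\ker d\rho$. The two corresponding geodesics stay in $G$ until they reach $\p\Omega$, and they have the same image. By the previous paragraph, both reach $\p\Omega$ when their image first does. There $\Phi$ and $d\Phi$ are the identity. So the geodesics coincide, and $x=x'$.
\end{proof}

Let $\chi\in C^\infty(\R;[0,1])$ equal one on $[s-c_0,\infty)$ and be supported in $(s-2c_0,\infty)$. Then $\tilde g:=g+\chi(\rho)f$ is a metric on $\R^n$, with bounds independent of $s$. It equals $g$ outside of $\Omega$ and equals $\Phi^*g_2$ on $U\cap\{\rho\geq s-c_0\}$. By \eqref{eq:H},
\begin{equation}\label{eq:gtilde}
\tilde g-g\preceq\mu\ \mbox{ on }\R^n,\qquad\tilde g-g\preceq\eta\ \mbox{ on }\{\rho\geq s\}.
\end{equation}

\subsection{Travel times below the known region}
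The next proposition is the only place where the data enter.

\begin{prop}\label{prop:times}
Assume \eqref{eq:H}. For each sufficiently small $r>0$ there is $r'>0$, depending only on $r$, $b$ and the a priori data, such that the following holds. Let $\rho(x_0)=s$ and $\dist(x_0,\Omega)\leq r'$, and let $\gamma$ be a unit speed $g$-geodesic with $|\gamma(0)-x_0|+|d\rho(\dot\gamma(0))|\leq r'$. Then, uniformly in $x_0$ and $\gamma$,
\[
d_{\tilde g}(\gamma(-r),\gamma(r))-2r\preceq\eta .
\]
\end{prop}

\begin{proof}
We send a wave along $\gamma$ in each medium and consider their mixed flux. The data show that the total flux through $\Gamma$ is small, and \eqref{eq:gtilde} transfers this information to a neighbourhood of $x_0$.

\emph{Step 1: Geometry.} We choose $r''$ small depending on $r$, and then $r'$ small depending on $r''$. Let $p:=\gamma(-r)$ and let $(\varrho,\vartheta)$ be $g$-polar coordinates about $p$. Let $\Cc$ be the ball of radius $r''$ about $\dot\gamma(-r)$ in the unit sphere at $p$. We set
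\[
D:=d_{\tilde g}(p,\cdot)-\varrho,\qquad\mathcal S:=\{r/2<\varrho<2r,\ \vartheta\in\Cc\}.
\]
We have to estimate $D(2r,\cdot)$ at the centre of $\Cc$.

Let $\gamma_0$ be a $g$-geodesic which is $O(r')$-close to $\gamma$ and tangent to $\{\rho=s\}$ at $\gamma_0(0)=x_0$. While it stays in $U$ we have $\rho(\gamma_0(t))\geq s+ct^2$. Thus it leaves $\Ob$ in bounded time in both directions, without returning to the vicinity of $x_0$. We follow it in each direction until it has moved a small distance away from $\Ob$, and at least for $|t|\leq4r$. Since $\p\Omega\cap U$ is strictly convex and $\dist(x_0,\Omega)\ll r^2$, at times $|t|\geq r/2$ it can meet $\p\Omega$ only on its way out, at an angle at least $cr$.

By \eqref{eq:gtilde}, $\gamma_0$ solves the geodesic equation of $\tilde g$ up to $\preceq\eta$. Hence all geodesics of $g$ or $\tilde g$ with initial data $O(r'')$-close to those of $\gamma_0$ stay in a tube of width $O(r'')$ about it. They have the same transversality property. The part of the tube with $|t|\geq r/4$ lies in $\{\rho>s\}$, and the whole tube lies in $\{\rho>s-c_0\}$.

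\emph{Step 2: Approximate solutions.} Fix $L$ large in terms of $j$ and $N_0$. Let $\beta\in C_c^\infty(\Cc)$ be real. We write $\|\beta\|$ for its $C^M$ norm, where $M$ is large depending on $L$. On $\{r/8\leq\varrho\leq4r\}$ we take WKB solutions
\[
w^0=e^{ik\varrho}\sum_{l\leq L+2}k^{-l}a_l,\qquad\tilde w^0=e^{ik(\varrho+D)}\sum_{l\leq L+2}k^{-l}\tilde a_l
\]
for $P_g$ and $P_{\tilde g}$. The amplitudes solve the usual transport equations with data on $\{\varrho=r/2\}$. These data are $a_0=\beta$, $\tilde a_0=\tilde\beta$, and zero for $l\geq1$. Here $\tilde\beta\geq0$ is a fixed cut-off of width $O(r'')$. It equals one on a multiple of $\Cc$ which is so large that $\tilde a_0\geq c>0$ on $\mathcal S$. The amplitudes $a_0$ and $\tilde a_0$ are real, $a_0$ is $\beta$ times a positive function, and every $a_l$ is supported in $\{\vartheta\in\supp\beta\}$.

We continue $w^0$ through possible caustics by means of the unitary group of $H:=-k^{-2}P_g$ on $L^2(\R^n)$. Let $\chi_1(\varrho)$ equal one on $[r/4,3r]$ and be supported in $(r/8,4r)$. Write $[H,\chi_1]w^0=R_-+R_+$, with $R_-$ supported in $\{\varrho\leq r/4\}$ and $R_+$ in $\{\varrho\geq3r\}$. Then $\|R_\pm\|_{L^2}\leq Ck^{-1}\|\beta\|$. Put
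\[
w^\pm:=-ik\int_0^{T_\pm}e^{-iktH}R_\pm\,dt,\qquad\mbox{so that}\qquad Hw^\pm=e^{-ikT_\pm H}R_\pm-R_\pm .
\]
We choose bounded times $T_-\leq0\leq T_+$ for which the Hamiltonian flow has carried the semiclassical wave front set of $R_\pm$ along the tube and out of $\Ob$. By Egorov's theorem \cite{Zw12}, $w^\pm$ is microlocalized in the corresponding end of the tube, and $e^{-ikT_\pm H}R_\pm$ is negligible in $\Omega$. After cutting off $w^\pm$ to these ends, $w:=\chi_1w^0+w^++w^-$ is supported in the tube, equals $w^0$ on $\mathcal S$, and satisfies
\begin{equation}\label{eq:quasi}
k^{L}\|P_gw\|_{L^2(\Omega\cup\mathcal S)}+\|w\|_{L^2}+k^{-2}\|w\|_{H^2}+k^{-\frac12}\|w\|_{H^{1/2}(\p\Omega)}\leq C\|\beta\| .
\end{equation}

Only the trace bound needs a comment. It is clear for $\chi_1w^0$. The functions $w^\pm$ satisfy $\|w^\pm\|_{L^2}+k\|Hw^\pm\|_{L^2}\leq C\|\beta\|$. They are microlocalized at bounded frequencies, in a set where the flow is transversal to $\p\Omega$. There, in coordinates with $\p\Omega=\{x_n=0\}$, the symbol of $H$ is an elliptic multiple of $\xi_n-\lambda(x,\xi')$ with $\lambda$ real. The energy estimate for this first order evolution in $x_n$ bounds $w^\pm$ and $k^{-1}\nabla w^\pm$ in $L^2(\p\Omega)$ by $C\|\beta\|$. Interpolation gives the claim.

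In the same way we obtain $\tilde w$, which satisfies \eqref{eq:quasi} for $\tilde g$ with right hand side $C$.

\emph{Step 3: The flux identity.} Let
\[
J:=g^{-1}\big(\overline{\tilde w}\,\nabla w-w\,\nabla\overline{\tilde w}\big).
\]
By Lemma~\ref{lem:embed}(b) we can push the half-density $\tilde w|_\Omega$ forward by $\Phi$ and extend it by zero. The result $w_2$ is smooth on $\Ob$, satisfies $\|P_{g_2}w_2\|_{L^2(\Omega)}\leq Ck^{-L}$, and has the same Cauchy data on $\p\Omega$ as $\tilde w$. By \eqref{eq:conj}, $w/\mathsf m_1$ and $w_2/\mathsf m_2$ are approximate solutions of \eqref{eq:main} for the two media, with traces supported in $\Gamma$. By (a1), they differ from the exact solutions $u_1,u_2$ with the same traces by a relative error $O(k^{N_0+2-L})$ in $H^2(\Omega)$. The symmetry of the Dirichlet-to-Neumann map gives
\[
\big\langle(\Lambda_1^\Gamma-\Lambda_2^\Gamma)u_1,\overline{u_2}\big\rangle=\int_{\p\Omega}\big(\overline{u_2}\,A_1\nabla u_1-u_1A_2\nabla\overline{u_2}\big)\cdot\nu .
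\]
By (iii) and \eqref{eq:conj}, the right hand side equals $\int_{\p\Omega}J\cdot\nu$ up to $O(k^{-2j})\|\beta\|$ if $L$ is large. Hence, by \eqref{eq:quasi} and \eqref{eq:eta},
\[
\Big|\int_\Omega\nabla\cdot J\Big|\leq C(k\delta+k^{-2j})\|\beta\|\leq Ck^2\eta\|\beta\| .
\]
On $\Omega\cup\mathcal S$ we have $\nabla\cdot J=w\,(P_{\tilde g}-P_g)\overline{\tilde w}$ up to $O(k^{-L})\|\beta\|$ in $L^1$. This expression vanishes outside of $\Omega$. On $\Omega\setminus\mathcal S$ it is supported in $\{\rho\geq s\}$, so by \eqref{eq:gtilde} its integral there is at most $C_\theta k^2\eta^\theta\|\beta\|$. Let $\F(\varrho)$ denote the flux of $J$ through $\{\varrho\}\times\Cc$. Since $J$ vanishes on the lateral boundary of $\mathcal S$, we obtain
\begin{equation}\label{eq:flux}
|\F(2r)-\F(r/2)|\leq C_\theta k^2\eta^\theta\|\beta\| .
\end{equation}

\emph{Step 4: Extracting the phase.} Inserting the WKB forms we find
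\[
\F(\varrho)=i\int_{\Cc}e^{-ikD}\,(k\,\mathsf a\,\beta+\mathsf e)\,d\vartheta .
\]
Here $\mathsf a$ is real, bounded and independent of $\beta$. It is the product of $2+\p_\varrho D$, $a_0/\beta$, $\tilde a_0$ and the Jacobian of the polar coordinates, so $\mathsf a\geq c>0$. The lower order term $\mathsf e$ is supported in $\supp\beta$ and satisfies $|\mathsf e|\leq C\|\beta\|$.

To remove $\mathsf e$, let $\F^0,\mathsf a^0,\mathsf e^0$ be the same quantities when $\tilde g$ is replaced by $g$ in the construction of $\tilde w^0$. Both functions then solve the same equation on $\mathcal S$ up to $O(k^{-L})$, so $|\F^0(2r)-\F^0(r/2)|\leq Ck^{-L}\|\beta\|$. The phase and the amplitudes depend Lipschitz continuously on finitely many derivatives of the metric. Thus \eqref{eq:gtilde} gives $|\mathsf e-\mathsf e^0|\leq C_\theta\mu^\theta\|\beta\|$, and hence
\[
\Big|\operatorname{Re}(\F-\F^0)(\varrho)-k\int\mathsf a\,\beta\sin(kD)\,d\vartheta\Big|\leq C_\theta\|\beta\|\Big(\mu^\theta+k\sup_{\supp\beta}|D(\varrho,\cdot)|\Big).
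\]
The radial segments with $\varrho\leq r/2$ lie in $\{\rho\geq s\}$, so Lemma~\ref{lem:lin} gives $|D(r/2,\cdot)|\leq C_\theta\eta^\theta$. Also $k^{-2}\mu^\theta\leq\eta^\theta$ by \eqref{eq:eta}. From now on we write $D$ and $\mathsf a$ for their values at $\varrho=2r$. Dividing \eqref{eq:flux} by $k^2$ we arrive at
\begin{equation}\label{eq:sin}
\Big|\int\mathsf a\,\beta\,\frac{\sin(kD)}{k}\,d\vartheta\Big|\leq C_\theta\|\beta\|_{C^M}\Big(\eta^\theta+k^{-1}\sup_{\supp\beta}|D|\Big),
\end{equation}
where $M$ does not depend on $\theta$.

\emph{Step 5: Propagation along a chain of balls.} Fix $\frac1{1+\epsilon}<\theta_1<\theta<1$. Then $k\eta^{\theta_1}\to0$ as $k\to\infty$. Let $\lambda:=\eta^\varsigma$, with $\varsigma>0$ so small that
\begin{equation}\label{eq:lambda}
\lambda^{-M-n}\big(\eta^{\theta-\theta_1}+k^{-1}\big)\to0\qquad\mbox{as }k\to\infty .
\end{equation}
This is possible because $\eta\geq k^{-2j}$. We claim that for large $k$ and concentric balls $B_\lambda\subset B_{3\lambda}\subset\Cc$
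\begin{equation}\label{eq:chain}
\sup_{B_\lambda}|D|\leq\eta^{\theta_1}\quad\Longrightarrow\quad\sup_{B_{3\lambda}}|D|\leq\eta^{\theta_1}.
\end{equation}

Let $\Pi$ be the Taylor polynomial of $D$ of degree $\lceil1/\varsigma\rceil$ at the centre, in a fixed chart. Then $|D-\Pi|\leq C\eta$ on $B_{3\lambda}$. Let $\|\Pi\|$ be its supremum on $B_{3\lambda}$, which we may assume to be non-zero. All norms on polynomials of fixed degree are equivalent, so the hypothesis of \eqref{eq:chain} gives $|D|\leq C\eta^{\theta_1}$ on $B_{3\lambda}$. In particular, on this ball
\[
|k^{-1}\sin(kD)-\Pi|\leq C(k\eta^{\theta_1})^2\eta^{\theta_1}+C\eta=o(\eta^{\theta_1}).
\]
We use \eqref{eq:sin} with $\beta=\chi_\lambda\Pi/\|\Pi\|$, where $\chi_\lambda\geq0$ is a standard cut-off which is supported in $B_{3\lambda}$ and equals one on $B_\lambda$. Then $\|\beta\|_{C^M}\leq C\lambda^{-M}$ and $\int\mathsf a\,\beta\,\Pi\geq c\lambda^{n-1}\|\Pi\|$. By \eqref{eq:lambda},
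\[
\|\Pi\|\leq C\lambda^{-M-n}\big(\eta^\theta+k^{-1}\eta^{\theta_1}\big)+o(\eta^{\theta_1})=o(\eta^{\theta_1}).
\]
This proves \eqref{eq:chain}.

It remains to start the chain. By the strict convexity of $\rho$, the function $\vartheta\mapsto\min_{0\leq\varrho\leq2r}\rho(\varrho,\vartheta)$ is smooth on $\Cc$. At the centre its value is $s+O(r')$, and its gradient has length at least $cr$. As $r'\ll rr''$, it exceeds $s$ on a ball of fixed radius in $\frac12\Cc$. On that ball, Lemma~\ref{lem:lin} and \eqref{eq:gtilde} give $|D|\leq C_\theta\eta^\theta\leq\eta^{\theta_1}$. Since \eqref{eq:chain} involves no loss, we can iterate it up to the centre of $\Cc$. As $\theta_1$ is arbitrarily close to one, the proposition follows.
\end{proof}

\section{Proofs of Theorems~\ref{thm:iso} and~\ref{thm:aniso}}\label{sec:proofs}

We first combine Propositions~\ref{prop:UCP} and~\ref{prop:times} in order to cross one layer.

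\begin{prop}\label{prop:layer}
There is $c>0$, depending only on $b$ and the a priori data, such that \eqref{eq:H} implies $f\preceq\eta$ on $G_{s-c}$.
\end{prop}

\begin{proof}
Fix a small $r$ and let $r'$ be as in Proposition~\ref{prop:times}. Let $\Sigma:=\{\rho=s\}$ and let $x_0\in\Sigma$ with $\dist(x_0,\Omega)\leq r'$. For small $c$, every point of $G_{s-c}\setminus G_s$ is within distance $Cc$ of such a point. It therefore suffices to prove that $f\preceq\eta$ on a ball of uniform radius about $x_0$.

\emph{Step 1: Normal coordinates.} Let $\nu$ and $\tilde\nu$ be the unit normals of $\Sigma$ for $g$ and $\tilde g$ which point towards $\{\rho>s\}$. Near $x_0$ we use the coordinates $(y,t)\mapsto\exp^g_y(t\nu)$ with $y\in\Sigma$, and we define
\[
\Psi\big(\exp^g_y(t\nu)\big):=\exp^{\tilde g}_y(t\tilde\nu),\qquad g':=\Psi^*\tilde g .
\]
Then $g$ and $g'$ have the form required in Proposition~\ref{prop:UCP}, with uniform bounds. By \eqref{eq:gtilde} we have $\Psi-\id\preceq\eta$ on $\{t\geq0\}$, and hence $g'-g\preceq\eta$ there. The endpoints $\gamma(\pm r)$ in Proposition~\ref{prop:times} lie in $\{t>0\}$, and $d_{g'}=d_{\tilde g}(\Psi\cdot,\Psi\cdot)$. So \eqref{eq:disthyp} holds, with $r'$ reduced by a constant factor. Proposition~\ref{prop:UCP} yields
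\begin{equation}\label{eq:local}
\Psi^*\tilde g-g\preceq\eta\quad\mbox{on }B_{r_*}(x_0),
\end{equation}
with a uniform radius $r_*$.

\emph{Step 2: Return to the map $\Phi$.} Let $|x-x_0|\leq r_{**}$ and $\rho(x)<s$, where $r_{**}$ is small compared with $r_*$ and $c_0$. The geodesic $\sigma:=\sigma_x$, which we also define for $x\notin\Ob$, reaches $\Sigma$ inside $B_{r_*}(x_0)$ at a time $t_1=O(r_{**})$. Let $\tilde\sigma$ be the $\tilde g$-geodesic which coincides with $\sigma$ just after $\sigma$ has left $\Omega$. If $x\notin\Omega$, this is $\sigma$ itself. By \eqref{eq:gtilde}, the positions and velocities of $\sigma$ and $\tilde\sigma$ differ by $\preceq\eta$ from time $t_1$ on.

In particular $\tilde\sigma$ stays in $U\cap\{\rho\geq s-c_0\}$. If $x\in\Omega$, then $\Phi\circ\tilde\sigma$ is the $g_2$-geodesic in the definition \eqref{eq:Phi}, so $\Phi(\tilde\sigma(0))=\Phi(x)$. By Lemma~\ref{lem:embed}(b) we get $\tilde\sigma(0)=x$, which is trivially true for $x\notin\Omega$.

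On the other hand, by \eqref{eq:local} the curve $\Psi\circ\sigma$ solves the geodesic equation of $\tilde g$ on $[0,t_1]$ up to $\preceq\eta$. At $t_1$ its position and velocity differ from those of $\tilde\sigma$ by $\preceq\eta$. Gronwall's inequality gives $|\Psi(x)-x|\leq C_\theta\eta^\theta$. By \eqref{eq:interp}, $\Psi-\id\preceq\eta$ on $B_{r_{**}}(x_0)$. Together with \eqref{eq:local} this shows that $f=\tilde g-g\preceq\eta$ on this ball.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:iso} and~\ref{thm:aniso}]
Let $\delta\leq k^{-\epsilon}$. We show by induction on $j$ that
\begin{equation}\label{eq:final}
f\preceq\eta_j\quad\mbox{on }G_b\quad\mbox{for every }b>0 .
\end{equation}
For $j=0$ this holds because $f$ is bounded. Suppose that it holds for $j-1$. Then \eqref{eq:H} is satisfied for $s>\max_{\Ob}\rho$, where $G_s$ is empty. A bounded number of applications of Proposition~\ref{prop:layer} gives \eqref{eq:final} for $j$.

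We now choose $j$ with $2j\geq N+1$, and $\theta<1$ with $2j(1-\theta)\leq\epsilon$. Since $\eta_j\geq k^{-2j}$,
\[
\eta_j^\theta\leq k^{\epsilon}\eta_j\leq k^{\epsilon-1}\delta+k^{-N}.
\]
Thus \eqref{eq:final} and Lemma~\ref{lem:embed}(b) prove Theorem~\ref{thm:aniso}. For $A_j=I$ we have $Q_j=q_j+k^{-2}V_j$, and Lemma~\ref{lem:embed}(a) gives \eqref{eq:iso2} for large $k$. For bounded $k$, \eqref{eq:iso2} follows from (i). Finally, \eqref{eq:iso1} follows from \eqref{eq:iso2} if $\delta\leq k^{-\epsilon}$, and from (i) otherwise.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:global}]
By (iii) the boundary is also strictly convex for $\mathsf g_2$. A strictly convex function on a compact connected manifold with strictly convex boundary has exactly one local minimum \cite[Section 2]{PSUZ19}. Let $x_*$ be that of $\rho_0$. Any point at which $d\rho_0$ vanishes, or is an inner conormal of $\p\Omega$, is a local minimum. A partition of unity therefore provides a vector field $\mathcal X$ as in Section~\ref{sec:setting} on any compact subset of $\Ob\setminus\{x_*\}$.

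Adding a small linear function to $\rho_0$, we obtain a second strictly convex function whose minimum lies elsewhere. After subtracting constants, we thus have two functions $\rho$ and $\rho'$ to which our results apply, and $b>0$ such that $\{\rho>2b\}$ and $\{\rho'>2b\}$ cover $\Ob$. This proves the global version of Theorem~\ref{thm:iso}.

For Theorem~\ref{thm:aniso}, let $\Phi$ and $\Phi'$ be the two maps \eqref{eq:Phi}. From $x\in G_b\cap G_b'$ we follow a $g$-geodesic in a direction of $\ker d\rho\cap\ker d\rho'$. It stays in $G_b\cap G_b'$ until it reaches $\p\Omega$. By \eqref{eq:final}, its images under $\Phi$ and $\Phi'$ solve the geodesic equation of $g_2$ up to $\preceq\eta_j$, with the same data at the boundary. Gronwall's inequality and \eqref{eq:interp} show that $\Phi-\Phi'\preceq\eta_j$ on $G_{2b}\cap G_{2b}'$. Gluing the two maps by a partition of unity, we obtain a map which satisfies \eqref{eq:aniso} on $\Ob$ and is the identity outside of $\Omega$. For large $k$ it is a proper local diffeomorphism of $\R^n$. It is therefore a diffeomorphism, and it preserves $\Ob$.
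\end{proof}

\end{document}
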